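\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}[section]
\newenvironment{proof}{\par\noindent{\sc Proof}\quad}{\hfill\rule[-2pt]{3pt}{6pt}\par\medskip}
\newcommand{\C}{\mathbf C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathsf W}
\newcommand{\E}{\mathsf E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title{\large\bf Simple physical conformal superalgebras of arbitrary rank}
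\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simple conformal superalgebras generated by even fields of weights $2$, $1$ and odd fields of weights $3/2$, $1/2$ are classified over any field of characteristic $0$. No finiteness or growth condition is imposed, and the conformal vector need not be the only field of weight $2$. The list consists of the forms of Yamamoto's algebras and five families attached to Lie--Rinehart algebras. Two of the families contain the conformal superalgebras underlying the exceptional Lie superalgebras $E(3,6)$ and $E(4,4)$.
\end{abstract}

\section{Introduction}

The singular part of the operator product expansion of two local fields is recorded by a polynomial
$$[a_\lambda c]=\sum_{n\ge0}\frac{\lambda^n}{n!}\,a_{(n)}c ,$$
and conformal superalgebras \cite{K1} axiomatize this bracket. A conformal vector $L$ sorts the fields by weight. The familiar superconformal algebras involve four weights only: $2$ for the stress tensor, $3/2$ for the supercharges, $1$ for the currents and $1/2$ for the fermions. Such an algebra is called physical \cite{K2} if it has finitely many generating fields and $L$ is the only one of weight $2$. Yamamoto \cite{Y}, correcting the list in \cite{K2}, proved that the simple physical conformal superalgebras over $\C$ are
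\begin{equation}\label{list}
\mathit{Vir},\ K_1,\ K_2,\ K_3,\ S_2,\ W_2,\ N_4,\ N_4^\alpha\ (\alpha^2\ne1),\ CK_6 .
\end{equation}

Afterwards Fattori and Kac \cite{FK} classified all simple Lie conformal superalgebras of finite rank, and their physical Virasoro pairs were listed in \cite{FKR}. A recent preprint \cite{CLY} derives the Kac--van de Leur conjecture from \cite{FK}. All these results assume finite rank or bounded weight multiplicities. In infinite rank there are constructions and simplicity criteria \cite{Xu,HW}, and there are analogues of the superconformal algebras over commutative rings \cite{MZZ}. Wang and Yue \cite{WY} determine the relations among fields of weights $2$, $3/2$, $1$ and point out their link with Lie--Rinehart algebras. We know of no classification of the simple superalgebras in this setting.

In this paper we keep the four weights and their parities and drop the other hypotheses. The number of fields of each weight is arbitrary, and the ground field is any field of characteristic $0$. We call these algebras {\it weakly physical}. Let $B$, $V$, $A$, $F$ be the spaces of primary fields of weights $2$, $3/2$, $1$, $1/2$. Then $B$ is a commutative ring with unit $L$, and $A$ acts on it by derivations (section 3). In a simple algebra $B$ is a domain (section 4), and two cases occur.

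If $A$ acts trivially on $B$, then $B$ is a field. We will show that $V$, $A$ and $F$ are then automatically finite-dimensional over $B$, so that the algebra is a form of one of (\ref{list}). Otherwise the algebra has infinite rank and belongs to exactly one of five families (section 6). The ranks over $B$ are as follows, where $T$ is a Lie algebra of derivations of $B$, of rank $m\ge1$, possibly infinite.
$$\begin{array}{c|ccccc}
&\W(T)&\W(T,M)&\E_1&\E_2&\E_3\\ \hline
V&0&2&2&4&3\\
A&m&m+1&1&5&3\\
F&0&m&0&2&1
\end{array}$$
The complete list, together with the isomorphisms within the five families, is Theorem \ref{main} (section 7). In particular the rank of the module of supercharges is always $0$, $1$, $2$, $3$, $4$ or $6$, and a nonzero central charge is possible only for the forms of (\ref{list}). Generating fields of other weights or parities are not treated.

The two products on the primary fields, the Clifford identity and the change of conformal vector $L\mapsto L+\partial z$ come from \cite{Y}. The brackets of $\E_1$, $\E_2$, $\E_3$ are those of the Lie superalgebras $SKO(2,3;1)$, $E(3,6)$, $E(4,4)$ \cite{K3,CK,Sh}, with vector fields replaced by a Lie--Rinehart algebra. Conformal realizations of $E(3,6)$ and $E(4,4)$ in several variables are given in \cite{CCK1,CCK2}. The only classification that our proof uses is (\ref{list}).

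\section{Preliminaries}

Let $k$ be a field of characteristic $0$. As in \cite{Y}, a {\it conformal superalgebra} is a Lie conformal superalgebra $R$ over $k$ with an even vector $L\ne0$ such that $[L_\lambda L]=(\partial+2\lambda)L$, $L_{(0)}=\partial$ and $L_{(1)}$ is diagonalizable. Isomorphisms preserve $L$. The eigenspaces of $L_{(1)}$ are denoted by $R^\Delta$.

\begin{definition}{\rm
$R$ is {\it weakly physical} if it is generated over $k[\partial]$ by $R^2\oplus R^{3/2}\oplus R^1\oplus R^{1/2}$, where $R^2$, $R^1$ are even and $R^{3/2}$, $R^{1/2}$ are odd.}
\end{definition}

Let $R$ be weakly physical and put $P=\ker L_{(2)}$. For $a\in P$ of weight $\Delta$ we have $L_{(2)}\partial^ja=j(2\Delta+j-1)\partial^{j-1}a$. All weights are positive, so induction on the weight gives $R=k[\partial]\otimes P$. Hence
$$P=B\oplus V\oplus A\oplus F,$$
with summands of weights $2$, $3/2$, $1$, $1/2$. For $n\ge3$ the operator $L_{(n)}$ kills $P$ by weight. We put $\mu_a=\Delta-1$.

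The {\it annihilation algebra} is $\g=P\otimes k[t]$. We write $a_g$ for $a\otimes g$. Its bracket corresponds to that of $R$ by
\begin{equation}\label{dict}
[a_g,c_h]=\sum_{i,j}(e_{ij})_{g^{(i)}h^{(j)}}\quad\Longleftrightarrow\quad [a_\lambda c]=\sum_{i,j}\lambda^i(-\lambda-\partial)^je_{ij},
\end{equation}
where $e_{ij}\in P$ and $g^{(i)}$ is the $i$th derivative. Under (\ref{dict}) the conformal axioms are equivalent to the Lie superalgebra axioms. In particular
\begin{equation}\label{Lact}
[L_\varphi,a_g]=a_{\mu_a\varphi'g-\varphi g'} .
\end{equation}

Now let $B$ be any nonzero commutative unital $k$-algebra on which a Lie algebra $H$ acts by derivations. We call $B$ {\it $H$-simple} if its only $H$-stable ideals are $0$ and $B$. In that case $B$ is a domain \cite{Po}. We then write $K$ for its field of fractions, $M_K=K\otimes_BM$, and call $\dim M_K$ the rank of $M$. An {\it operator over} $x\in H$ on a $B$-module $M$ is a $k$-linear map $D$ with $D(be)=x(b)e+bDe$. A {\it $(B,H)$-module} is a $B$-module on which $H$ acts by such operators; the action need not be $B$-linear in $x$.

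If $H$ is itself a $(B,H)$-module for the adjoint action and the {\it anchor} $H\to\Der B$ is $B$-linear, then $H$ is a {\it Lie--Rinehart algebra} \cite{Ri}. A {\it connection} on $M$ is a $B$-linear choice of an operator $\nabla_x$ over each $x$. Finitely generated projective modules admit connections. Below, ``projective'' always includes ``finitely generated''.

\begin{lemma}\label{proj}
Let $B$ be $H$-simple and let $M$ be a $(B,H)$-module.

{\rm(a)} If a nonzero element of $B$ kills $M$, then $M=0$. Hence a finitely generated $M$ has no proper $(B,H)$-submodule $M'$ with $M'_K=M_K$.

{\rm(b)} If $M$ has finite rank and $M^*=\Hom_B(M,B)$ separates its points, then $M$ is projective.
\end{lemma}
\begin{proof}
(a) The annihilator is an $H$-stable ideal. For the second claim apply this to $M/M'$.

(b) The $b$ for which $b\cdot\mathrm{id}$ lies in the image of $M^*\otimes M\to\End_BM$ form an $H$-stable ideal. By Cramer's rule it contains a nonzero determinant $\det(\xi_i(e_j))$, where $\xi_i\in M^*$ and $(e_j)$ is a basis of $M_K$ in $M$. So it contains $1$.
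\end{proof}

\begin{theorem}[\cite{Y}]\label{yam}
The simple weakly physical conformal superalgebras over $\C$ with $\dim P<\infty$ and $B=\C L$ are those of {\rm(\ref{list})}.
\end{theorem}

Their structure constants are algebraic numbers, or polynomials in $\alpha$ with algebraic coefficients. So they are defined over any algebraically closed field of characteristic $0$. A {\it form} of (\ref{list}) over a field is a conformal superalgebra that becomes one of them over the algebraic closure.

\section{Weakly physical conformal superalgebras}

Let $R$ be weakly physical. We write $\pm$ for $(-1)^{p(a)p(c)}$, where $p$ is the parity.

\begin{proposition}\label{prod}
There are bilinear operations $[a,c]$ and $ac$ on $P$, with $\mu_{[a,c]}=\mu_a+\mu_c$ and $\mu_{ac}=\mu_a+\mu_c-1$, such that
\begin{equation}\label{br}
[a_g,c_h]=[a,c]_{gh}+(ac)_{\mu_cg'h-\mu_agh'} .
\end{equation}
The bracket makes $P$ a Lie superalgebra with $L$ central. The product is supercommutative and associative with unit $1=L$. Moreover $\Lambda(a;c,d)=[a,cd]-[a,c]d\mp c[a,d]$ satisfies
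\begin{equation}\label{leib}
\mu_c\,\Lambda(a;c,d)=\pm\mu_a\,\Lambda(c;a,d).
\end{equation}
\end{proposition}
\begin{proof}
The component of $[a_g,c_h]$ with $\mu=\mu_a+\mu_c-n$ is a bidifferential operator in $g,h$, homogeneous of order $n$. By the Jacobi identity it is equivariant for the action (\ref{Lact}). The weights force $n\le2$.

For an operator $\alpha g'h+\beta gh'$, the coefficient of $\varphi''gh$ gives $\alpha\mu_a+\beta\mu_c=0$. If $\mu_a=\mu_c=0$ the target has weight $0$ and vanishes. Order $2$ requires, up to symmetry, $\mu_a=1$ and $\mu_c\in\{1,\hf\}$. For an operator $\alpha g''h+\beta g'h'+\gamma gh''$, the coefficients of $\varphi'''gh$, $\varphi''g'h$, $\varphi''gh'$ then give
$$\alpha+\gamma\mu_c=0,\qquad \alpha+\beta\mu_c=0,\qquad \beta+\gamma(2\mu_c-1)=0,$$
so the operator is zero. This proves (\ref{br}). The symmetry of both operations follows from that of $\g$, and the claims on $L$ follow from (\ref{Lact}).

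Let $e(a)$ denote multiplication by $a$. Then $\ad a_1=\ad a-\mu_ae(a)\partial_t$. In the relation $[\ad a_1,\ad c_1]=\ad[a,c]_1$, the coefficients of $1$, $\partial_t$, $\partial_t^2$ give respectively the Jacobi identity, (\ref{leib}), and $\mu_a\mu_c[e(a),e(c)]=0$. The last relation proves associativity when no factor lies in $A$.

A nonzero triple product with a factor $x\in A$ has as its other factors $b\in B$ and $a\in B$ or $V$. We already know that $a(bx)=b(ax)$. The component of lowest weight in the Jacobi identity for $b_t,a_1,x_t$ is
$$\mu_a(\mu_a-1)\,b(ax)+\mu_a\,a(bx)=\mu_a^2\,(ba)x .$$
Hence $b(ax)=(ba)x$.
\end{proof}

From now on $b,b'\in B$, $u,v,w\in V$, $x,y\in A$ and $f\in F$, unless stated otherwise. We write
$$x(b)=[x,b]\in B,\qquad f(b)=[f,b]\in V,\qquad (u,v)=[u,v]\in B .$$
The form $(u,v)$ is symmetric and $k$-bilinear. By weight, $[B,B]$, $[B,V]$, $[F,F]$, $AA$, $VF$ and $AF$ vanish.

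\begin{proposition}\label{ids}
The following hold.
\begin{itemize}
\item[\rm(H1)] $\ad x$ is a derivation of the product.
\item[\rm(H2)] $[u,uc]+u[u,c]=(u,u)c$ for all $c\in P$.
\item[\rm(H3)] $u[v,f]=[uv,f]+(u,v)f$.
\item[\rm(H4)] $(bu,v)=b(u,v)+\hf(uv)(b)$.
\item[\rm(H5)] $[bx,v]=b[x,v]+\hf(xv)(b)-\hf x(b)v$.
\item[\rm(H6)] $[bx,f]=b[x,f]+\hf x(b)f-\hf x\,f(b)$.
\item[\rm(H7)] $[f,bv]=b[f,v]+\hf f(b)v$ and $[bf,v]=b[f,v]-\hf f(b)v$.
\item[\rm(H8)] $(b'x)(b)-b'x(b)$ is symmetric in $b,b'$, and\\ $(b'f)(b)-b'f(b)=2\big(f(bb')-bf(b')-b'f(b)\big)$.
\item[\rm(H9)] $[v,f](b)=(v,f(b))$ and $2[u,[u,f]]=-f((u,u))$.
\end{itemize}
\end{proposition}
\begin{proof}
(H1) is (\ref{leib}) with $a=x$. The identities (H2)--(H8) are (\ref{leib}) for the triples $(u,u,c)$; $(f,u,v)$; $(v,b,u)$; $(v,b,x)$; $(f,b,x)$; $(f,b,v)$ and $(v,b,f)$; $(b,b',x)$ and $(f,b,b')$. (H9) consists of two cases of the Jacobi identity.
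\end{proof}

For $c=w$, (H2) and its polarization read
\begin{align}
[u,uw]&=(u,u)w-(u,w)u,\label{cl1}\\
[u,vw]+[v,uw]&=2(u,v)w-(u,w)v-(v,w)u.\label{cl2}
\end{align}

An ideal of $R$ is stable under $\partial$, $L_{(1)}$ and $L_{(2)}$. So by (\ref{br}) the ideals of $R$ are the subspaces $k[\partial]\otimes I$, where $I$ is a graded ideal of $P$ for both operations.

\section{Simple weakly physical conformal superalgebras}

\begin{proposition}\label{crit}
If $R$ is simple, then
\begin{itemize}
\item[\rm(S1)] $B$ is $A$-simple,
\item[\rm(S2)] $(V,v)=0$ implies $v=0$,
\item[\rm(S3)] $f(B)=0$ and $[V,[V,[V,f]]]=0$ imply $f=0$.
\end{itemize}
If $V\ne0$, these conditions are also sufficient, and they imply that the $(u,u)$ generate the unit ideal and that $F=VA$.
\end{proposition}
\begin{proof}
Grade $\g$ by $\deg a_{t^n}=n-\mu_a$. Then $\g_{<0}=B\oplus V$, with $B$ in the lowest degree $-1$. The subalgebra $\g_0=A\oplus B_t$ acts on $B$ by the derivations $x$ and by multiplications.

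Let $a\neq0$ lie in $B$, $V$ or $F$, and let $\mathcal I$ be the ideal of $\g$ generated by $a_1$. Let $I$ be the span of the homogeneous $c\in P$ such that $c_g\in\mathcal I$ for all $g$. By (\ref{Lact}), $a\in I$. We have
$$[d_g,c_1]-[d_1,c_g]=(\mu_c+\mu_d)(dc)_{g'},$$
and $dc=0$ when $\mu_c+\mu_d=0$. So $I$ is an ideal for the product, and by (\ref{br}) also for the bracket. Hence $I=P$ and $B\subset\mathcal I$. By the Poincar\'e--Birkhoff--Witt theorem,
$$B=U(\g_0)\big(B\cap U(\g_{<0})a_1\big).$$
For $a$ in $B$, $V$, $F$ this gives (S1), (S2), (S3) respectively; the last case also uses (H9).

Now assume (S1)--(S3) and $V\ne0$. The $(u,u)$ span a nonzero $A$-stable subspace, so they generate the unit ideal. By (H2), $u[u,f]=(u,u)f$, whence $F=VA$. Let $I$ be a proper ideal. It meets $B$, $V$, $F$ trivially by (S1), (S2), (S3) in turn. For $x\in I\cap A$, (H2) then gives $(u,u)x=0$ for all $u$. So $I=0$.
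\end{proof}

For the rest of this section and the next, $R$ is simple. In particular $B$ is a domain.

\begin{proposition}\label{LR}
$A$ is a Lie--Rinehart algebra over $B$. The expression $f(b)$ is $B$-linear in $f$ and a derivation in $b$. The $B$-module $P$ is torsion-free.
\end{proposition}
\begin{proof}
Put $\sigma_x(b,b')=(b'x)(b)-b'x(b)$. It is a derivation in $b$, hence by (H8) also in $b'$. It follows that $\sigma_{cx}=c\,\sigma_x$ for $c\in B$. Expanding $[bx,b'x]+[b'x,bx]=0$ by (H1) gives $cx=0$ for $c=\sigma_x(b,b')$. Therefore $c^2=\sigma_{cx}(b,b')=0$, and $c=0$. So the anchor is $B$-linear.

Next put $X=(b'f)(b)-b'f(b)$ and $Y=f(bb')-bf(b')-b'f(b)$. By (H9), (H4) and (H7),
$$(v,X)=\hf\big(vf(b')\big)(b)+\hf\big(vf(b)\big)(b')=(v,Y)$$
for every $v$. But $X=2Y$ by (H8). Hence $X=Y=0$ by (S2).

These facts, with (H1) and (H4)--(H7), show that $c\mapsto[a,bc]-b[a,c]$ is $B$-linear for every $a\in P$. So $bc=0$ implies $b^2[a,c]=0$. The torsion submodule is thus an ideal for both operations, and it does not contain $1$.
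\end{proof}

We call $u$ {\it anisotropic} if $(u,u)\ne0$. If $V\neq 0$, such vectors span $V$ over $k$. For anisotropic $u$, (H2) and Proposition \ref{LR} give
\begin{equation}\label{free}
ux=0\ \text{ and }\ [u,x]=0\quad\Longrightarrow\quad x=0 .
\end{equation}

\begin{proposition}\label{uniq}
Suppose $V\neq0$. Among weakly physical conformal superalgebras, $R$ is determined by the product of $P$, the form on $V$, and the action of $A$ on $B\oplus V\oplus A$.
\end{proposition}
\begin{proof}
Since $F=VA$, (H1) determines $[x,f]$ and (H5) determines $f(b)$. Let $u$ be anisotropic. Then $u[u,f]$ and $[u,[u,f]]$ are determined by (H2) and (H9). So $[u,f]$ is determined by (\ref{free}).
\end{proof}

\section{Invariants}

For $b\in B$ define $B$-linear maps $\theta=\theta_b:A\to B$ and $F\to V$ by $\theta(x)=x(b)$ and $\theta(f)=\hf f(b)$. Put
$$\omega(u,v)=\theta(uv),\qquad \tau_xv=\theta(xv)-\hf\theta(x)v .$$
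Both expressions are $B$-bilinear, so they extend to $P_K$. We say that $\omega=0$ if this holds for every $b$. The linear algebra of these maps controls the classification.

\begin{proposition}\label{symb}
We have
\begin{align}
\theta(uvw)&=\omega(u,v)w+\omega(v,w)u+\omega(w,u)v,\label{s1}\\
(\tau_xu)v+u(\tau_xv)&=-\omega(u,v)x,\label{s2}\\
(\tau_xu,v)+(u,\tau_xv)&=\hf\omega(u,[x,v])-\hf\omega([x,u],v),\label{s3}\\
x\,\theta(xv)&=\theta(x)\,xv,\qquad\text{and hence}\quad\tau_x^2=\tfrac14\theta(x)^2.\label{s4}
\end{align}
\end{proposition}
\begin{proof}
In (\ref{cl2}) replace $u$ by $bu$ and subtract $b$ times the original identity. Expanding by (H1), (H4) and (H5) gives (\ref{s1}).

The map $\delta=\ad(bx)-b\ad x$ is a derivation of the product. By (H5), (H1) and (H6),
$$\delta v=\tau_xv,\qquad\delta y=-\theta(y)x,\qquad\delta f=\hf\theta(x)f-x\,\theta(f).$$
Applying $\delta$ to $uv$ gives (\ref{s2}), and applying it to $xv$ gives (\ref{s4}). Finally (\ref{s3}) follows from $(bx)((u,v))=([bx,u],v)+(u,[bx,v])$ and (H4).
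\end{proof}

The invariant $\omega$ depends on the conformal vector. We call $z\in A$ {\it central} if $[z,P]=0$.

\begin{proposition}\label{twist}
If $z\in A$ is central, then $R$ is also weakly physical for the conformal vector $L+\partial z$. Its space of primary vectors is identified with $P$ by
$$b\mapsto\tilde b=b+\partial(zb),\qquad v\mapsto\tilde v=v+\partial(zv),$$
and by the identity on $A\oplus F$. The Lie algebra $A$ and its action on $B$ are unchanged, and $\omega(u,v)$ is replaced by $\omega(u,v)+4(u,\theta(zv))$.
\end{proposition}
\begin{proof}
By (\ref{br}), $[z_\lambda a]=\lambda\mu_a\,za$, so $z_{(0)}=0$ on $R$. It follows that $L+\partial z$ satisfies the Virasoro relation and has the same $(0)$ and $(1)$ products as $L$. Its $(2)$ product is $L_{(2)}-2z_{(1)}$, which kills $\tilde b$, $\tilde v$, $A$ and $F$. Also $x_{(0)}\tilde b=\widetilde{x(b)}$.

The new product of $\tilde u$ and $\tilde v$ is
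$$\tilde u_{(1)}\tilde v=uv+[u,zv]-[v,zu].$$
By (H9) it sends $b$ to $\omega(u,v)+2(u,\tau_zv)-2(v,\tau_zu)$. By (\ref{s3}) the last two terms are equal, including their signs.
\end{proof}

\section{Construction of the five families}

In each case we define a Lie superalgebra $\g$ and an identification $\g=P\otimes k[t]$. The bracket will have constant coefficients in $t$ and will satisfy (\ref{Lact}) with the required weights. Then (\ref{dict}) gives a weakly physical conformal superalgebra. Except on $B$, the identification is simply $a_h=ha$.

Let $T\subset\Der B$ be a nonzero $B$-submodule and Lie subalgebra such that $B$ is $T$-simple.

\begin{definition}{\rm
$\W(T)$ is given by $\g=B[t]\partial_t\oplus T[t]\subset\Der B[t]$, with $b_h=-bh\partial_t$, $A=T$ and $V=F=0$.

Let $M$ be a projective $B$-module of rank $1$, regarded as odd. Let $S=B[t]\oplus M[t]$ be the exterior algebra of $M[t]$, and $N$ its degree derivation. Then $\W(T,M)$ is given by the superderivations of $S$ whose restriction to $B$ lies in $S\otimes_BT$, with
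$$b_h=-b\,(h\partial_t+\hf h'N),\qquad V=M\partial_t\oplus M^*,\qquad F=M\otimes_BT .$$
Here $A$ consists of the operators on $M$ over elements of $T$.}
\end{definition}

\begin{proposition}\label{Wsimple}
$\W(T)$ and $\W(T,M)$ are simple.
\end{proposition}
\begin{proof}
A proper ideal of $\W(T)$ meets $B$ trivially. So it consists of derivations that kill $B$, and it is zero.

For $\W(T,M)$ take $\xi\in M$, $\eta\in M^*$ and $X\in T$. Then
$$[g\xi\partial_t,h\eta]=\eta(\xi)(gh\partial_t+gh'N),\qquad [\xi X,b]=-X(b)\,\xi\partial_t .$$
Together with $[M\partial_t,M\partial_t]=[M^*,M^*]=0$, these formulas give (S2) and (S3). They also show that $\omega=0$ and $F(B)\subset M\partial_t$.
\end{proof}

For the remaining families let $r\in\{1,2,3\}$. Let $H$ be a Lie--Rinehart algebra over $B$, projective of rank $r$, with nonzero anchor and such that $B$ is $H$-simple. Fix in addition:
\begin{itemize}
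\item for $r=1,2$, a projective module $M$ of rank $2$ and an isomorphism $\epsilon:\wedge^2M\to\wedge^rH$;
\item for $r=3$, a projective module $M$ of rank $1$ and an isomorphism $\epsilon:M^{\otimes2}\to\wedge^3H$;
\item for $r=1$, also a connection $\nabla$ on $M$, up to adding scalar $1$-forms.
\end{itemize}

Put $\T=B[t]\partial_t\oplus H[t]$ and $\M=M[t]$. Let $\Omega^j=\wedge^j\T^*$, with the exterior differential $d$ of the Lie--Rinehart algebra $\T$. The map $\partial_t\wedge\epsilon$ is a pairing $\langle\cdot,\cdot\rangle:\M\times\M\to\wedge^{r+1}\T$. We extend it to $\M$-valued forms by the exterior product. By contraction, $\Omega^r\otimes\wedge^{r+1}\T=\T$ and $\Omega^{r+1}\otimes\wedge^{r+1}\T=B[t]$. For $r=2,3$ choose any connection $\nabla$ on $M$. In all cases put $\nabla_{\partial_t}=\partial_t$. For $r=1$ the resulting connection is flat, because $\wedge^2H=0$.

Let $\g_{\bar0}$ be the Lie algebra of pairs $(X,D)$, where $X\in\T$ and $D$ is an operator on $\M$ over $X$ such that
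$$\langle De,e'\rangle+\langle e,De'\rangle=[X,\langle e,e'\rangle].$$
For $r=1$ we also require $D-\nabla_X$ to be a scalar. Every $X$ occurs, and for $r=1,3$ it determines $D$. Put $\g_{\bar1}=\M$ for $r=1$ and $\g_{\bar1}=\Hom(\T,\M)$ for $r=2,3$, with the natural action of $\g_{\bar0}$. Define the bracket of odd elements by polarizing $[s,s]=(X,D)$, where
\begin{equation}\label{odd}
\begin{array}{ll}
r=1:& X=\langle s,\nabla s\rangle,\\[2pt]
r=2:& X=\hf\langle s,s\rangle,\qquad De=\nabla_Xe-d_\nabla s\wedge\langle e,s\rangle,\\[2pt]
r=3:& X=\langle s,d_\nabla s\rangle .
\end{array}
\end{equation}

\begin{proposition}
$\g=\g_{\bar0}\oplus\g_{\bar1}$ is a Lie superalgebra.
\end{proposition}
\begin{proof}
We compute over the field of fractions of $B[t]$. Choose a volume form $\nu\in\Omega^{r+1}$ and a frame of $\M$ in which $\langle e,e'\rangle$ equals $(e_1e_2'-e_2e_1')\nu^{-1}$, or $ee'\nu^{-1}$ if $r=3$. Put $d\,i_X\nu=(\dv X)\nu$. The condition on $D$ says that the matrix $D-X$ has trace $-\dv X$, or equals $-\hf\dv X$ if $r=3$. We will use
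$$\beta(X)\nu=\beta\wedge i_X\nu\quad(\beta\in\Omega^1),\qquad \beta(X,Y)\nu=\beta\wedge i_Yi_X\nu\quad(\beta\in\Omega^2).$$

First, (\ref{odd}) does not depend on the choice of $\nabla$. For $r=1,3$ this is clear. For $r=2$ we have $i_X\nu=s_1\wedge s_2$ and $s\wedge(e_1s_2-e_2s_1)=e\,s_1\wedge s_2$. So adding a form $\Gamma$ to $\nabla$ changes both terms of $De$ by $\Gamma(X)e$. Taking $\nabla$ trivial in the frame, we find that $D-X$ has trace $-d(s_1\wedge s_2)/\nu=-\dv X$. Thus $(X,D)\in\g_{\bar0}$.

The bracket is therefore built canonically from a structure of which the elements of $\g_{\bar0}$ are infinitesimal automorphisms. Hence it is $\g_{\bar0}$-equivariant. It remains to prove that $(X,D)\cdot s=0$.

Let $r=1$. Add a scalar form to $\nabla$ to make it traceless; it stays flat. Write $\nabla s=(\beta_1,\beta_2)$. Then $i_X\nu=s_1\beta_2-s_2\beta_1$, so $(\dv X)\nu=2\beta_1\wedge\beta_2$ and $\beta_j(X)\nu=s_j\,\beta_1\wedge\beta_2$. Hence $Ds=\nabla_Xs-\hf(\dv X)s=0$.

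For $r=2,3$ take $\nabla$ trivial. In both cases $s(X)=0$, so
$$\big((X,D)\cdot s\big)(Y)=ds(X,Y)+(D-X)\,s(Y).$$
If $r=2$, then $ds(X,Y)\nu=ds\wedge(s_1(Y)s_2-s_2(Y)s_1)$, and the two terms cancel. If $r=3$, then $i_X\nu=s\wedge ds$ and $(\dv X)\nu=ds\wedge ds$. Therefore
$$ds(X,Y)\nu=ds\wedge i_Y(s\wedge ds)=\hf s(Y)\,ds\wedge ds,$$
and again the two terms cancel.
\end{proof}

Put $b_h=-(bh\partial_t,\ bh\partial_t-\hf bh')$. Let $A$ consist of the pairs independent of $t$ with $X\in H$. Thus $A=H$ for $r=1,3$, and $A$ is an extension of $H$ by $sl(M)$ for $r=2$. Put
$$V=M,\ F=0\quad(r=1),\qquad\qquad V=\Hom(H,M),\ F=dt\otimes M\quad(r=2,3).$$
Then (\ref{Lact}) holds with the required weights. We denote the resulting conformal superalgebras by $\E_1(H,M,\epsilon,\nabla)$, $\E_2(H,M,\epsilon)$ and $\E_3(H,M,\epsilon)$.

Compare (\ref{odd}) and the action of $\g_{\bar0}$ with (\ref{br}). The product by $B$ induces the given module structures on $V$, $F$ and $H$. Writing $\doteq$ for equality up to a nonzero rational factor that depends only on $r$, we find
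\begin{equation}\label{tab}
\begin{array}{ll}
r=1,3:& uv\doteq\epsilon(u\wedge v),\\[2pt]
r=2,3:& xv\doteq v(x),\qquad f(b)\doteq db\otimes f,\\[2pt]
r=2:& (v,v)\doteq\epsilon(\wedge^2v),\qquad VV\subset sl(M),\\[2pt]
r=3:& (v,v)\doteq\epsilon(v\wedge d_\nabla v).
\end{array}
\end{equation}

\begin{proposition}\label{Esimple}
$\E_1$ and $\E_2$ are simple. $\E_3$ is simple if and only if the anchor has rank at least $2$ or its kernel is nonabelian.
\end{proposition}
\begin{proof}
(S1) holds by assumption and (S3) by (\ref{tab}). For $r=2$, (S2) also follows from (\ref{tab}). In general, if $(V,v)=0$, then $(uv)(b)=0$ for all $u,b$ by (H4). For $r=1$ this forces $v=0$.

For $r=3$ it means that $v\wedge db=0$ for all $b$. If the anchor has rank at least $2$, then $v=0$. Otherwise $v$ is a $K$-multiple of $db\otimes e$, for fixed $db\ne0$ and $0\ne e\in M$. By (H4) the form is $B$-linear in such vectors. For $\eta\in H^*$ we have
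$$(db\otimes e,\ \eta\otimes e)\doteq\epsilon(db\wedge d\eta\otimes e^2).$$
On the plane $\ker db$, which is the kernel of the anchor, $d\eta(y_1,y_2)=-\eta([y_1,y_2])$. So $db\otimes e$ lies in the radical exactly when this kernel is abelian.
\end{proof}

Finally let $r=2$, and let $z$ lie in the center of the Lie algebra $H$. Then $z(b)x=[z,bx]=0$ for all $b$ and $x\in H$, so $z(B)=0$. Thus $(z,0)$ belongs to $A$ and is central, and every central element of $A$ arises in this way. We write $\E_2(H,M,\epsilon,z)$ for $\E_2(H,M,\epsilon)$ with the conformal vector $L+\partial(z,0)$.

\begin{note}{\rm
Take $B=\C[x_1,\dots,x_r]$, $H=\Der B$, $M$ free and $\nabla$ trivial. Then (\ref{odd}) gives the polynomial versions of $SKO(2,3;1)$, $E(3,6)$ and $E(4,4)$ \cite{K3,CK}. No growth condition is implicit in the construction: $B$ can also be any field extension of $k$ with a nonzero derivation.}
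\end{note}

\section{Classification of simple weakly physical conformal superalgebras}

Throughout this section $R$ is simple and weakly physical. We distinguish cases according to $V$, the anchor of $A$, and $\omega$.

\begin{proposition}\label{V0}
If $V=0$, then either $R\cong\W(T)$ with $T=A$, or $B$ is a field and $R$ is $\mathit{Vir}$ over $B$.
\end{proposition}
\begin{proof}
By (S3), $F=0$. The kernel of the anchor is then an ideal for both operations, so $A\subset\Der B$. If $A=0$, then $B$ is a field by (S1).
\end{proof}

\begin{proposition}\label{finite}
If the anchor is zero, then $B$ is a field and $R$ is a form of {\rm(\ref{list})} over $B$.
\end{proposition}
\begin{proof}
We may assume $V\ne0$. By (S1), $B$ is a field. By (H9) and (S2), $F(B)=0$. So $[B,P]=0$, and the bracket is $B$-bilinear by Proposition \ref{ids}. By (H2) the operators $\gamma(u)=e(u)+\ad u$ satisfy $\gamma(u)^2=(u,u)$.

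Suppose that $V$ is infinite-dimensional over $B$. For a subspace $W$ of finite codimension, $W^\perp$ is finite-dimensional, so the form has infinite rank on $W$. For $y\in A$ put $W_y=\{v\mid vy=0\}$, and let
$$\mathfrak n=\{y\in A\mid W_y\text{ has finite codimension}\}.$$
By (H1), $\mathfrak n$ is an ideal of the Lie algebra $A$. We will show both that $\mathfrak n\ne0$ and that $\mathfrak n=0$.

{\it Step 1: $\mathfrak n\neq0$.} Let $v_1,\dots,v_5$ be mutually orthogonal, and put $x=v_1v_2$ and $y=v_4v_5$. By (H3) and (H1), the component in $F$ of $\gamma(v_1)\cdots\gamma(v_5)1$ is
$$v_1[v_2,v_3y]+x[v_3,y]=[x,v_3]y+v_3[x,y]-x[y,v_3].$$
The right side changes sign when $x$ and $y$ are exchanged. This exchange is an even permutation of the anticommuting operators $\gamma(v_i)$. So the component vanishes.

Write $\gamma(v_2)\cdots\gamma(v_5)1=c+y_0$ with $c\in B$ and $y_0\in A$. We have shown that $v_1y_0=0$ whenever $v_1$ is orthogonal to $v_2,\dots,v_5$. Thus $y_0\in\mathfrak n$. Since $c$ is linear in $v_5$, we can choose $v_2,\dots,v_5$ anisotropic with $c=0$. The operators $\gamma(v_2),\dots,\gamma(v_5)$ are then invertible, so $y_0\ne0$.

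{\it Step 2: a quadratic form on $\mathfrak n$.} Let $y\in\mathfrak n$, $W=W_y$ and $J=J_y=\ad y|_V$. The operator $J$ is skew, and it preserves $W$ by (H1). By (H2),
\begin{equation}\label{Jv}
(v,v)\,y=(Jv)v\qquad(v\in W).
\end{equation}
Bracketing with $Jv$ and using (\ref{cl1}) gives $(v,v)J^2v=-(Jv,Jv)v$. Every anisotropic vector of $W$ is thus an eigenvector of $J^2$. So $J^2$ is a scalar $q(y)$ on $W$.

Modulo operators of finite rank we have $J_y^2\equiv q(y)$. Hence $q$ is a quadratic form on $\mathfrak n$, and all anticommutators of the $J_y$ are scalars in this quotient. We claim that $q$ has rank at most $3$. Otherwise four orthogonal anisotropic elements $y_i$ give invertible anticommuting $J_1,\dots,J_4$. The element $J_1J_2\equiv\hf J_{[y_1,y_2]}$ commutes with $J_3$, and its anticommutator with $J_3$ is a scalar. So $J_1J_2J_3$ is a nonzero scalar. But it anticommutes with $J_4$, which is absurd.

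{\it Step 3: $\mathfrak n=0$.} If $uv\in\mathfrak n$, then $u,v\in W_{uv}$, and (\ref{cl1}) gives
$$q(uv)=(u,v)^2-(u,u)(v,v).$$
Let $y\in\mathfrak n$ and $u,v\in W$. Polarizing (\ref{Jv}) and using (H1), we get
$$2(Ju)v=[y,uv]+2(u,v)y\in\mathfrak n .$$
If $q(y)\ne0$, then $JW=W$ and $WW\subset\mathfrak n$. Then $q$ has infinite rank, contrary to Step 2. So $q=0$ on $\mathfrak n$.

It follows that $(Ju,Ju)=-(u,J^2u)=0$, and then $(Ju,v)^2=q((Ju)v)=0$. Thus $JW$ lies in the finite-dimensional space $W^\perp$. So $J$ kills an anisotropic vector of $W$, and $y=0$ by (\ref{Jv}).

This contradiction proves that $\dim_BV<\infty$. By (S3), $F$ embeds in the dual of $V^{\otimes3}$. For anisotropic $u$, the map $\gamma(u)$ embeds $A$ in $V\oplus F$. Hence $\dim_BP<\infty$.

The structure constants lie in a finitely generated subfield of $B$. Embed its algebraic closure $k_0$ in $\C$. Conditions (S1)--(S3) survive a change of ground field, so Theorem \ref{yam} applies over $\C$. An isomorphism with a member of (\ref{list}), including the value of $\alpha$, is a solution of finitely many polynomial equations and inequations over $k_0$. It therefore exists over $k_0$.
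\end{proof}

From now on $V\ne0$ and the anchor is nonzero. By (S1) the elements $x(b)$ generate the unit ideal. In each remaining case we attach a datum of section 6 canonically to $R$, and we show that it determines the operations listed in Proposition \ref{uniq}. By Proposition \ref{Wsimple} and (\ref{tab}), each model returns its own datum, with $\epsilon$ multiplied by a fixed nonzero rational number. This identifies $R$ with a model. It also shows that two models of the same family are isomorphic exactly when their data are.

\begin{proposition}\label{caseA}
If $\omega=0$, then $V$ has rank $2$ or $4$, and $R$ is isomorphic to $\W(T,M)$ or $\E_2(H,M,\epsilon)$ respectively.
\end{proposition}
\begin{proof}
By (H4) the form is $B$-bilinear. By (\ref{s1}) and (H5), $[uv,w]$ is $B$-trilinear. By (\ref{s3}) every $\tau_x$ is skew.

Choose $\theta_0$ and $x_0\in A_K$ with $\theta_0(x_0)=1$. By (\ref{s4}), $V_K=V_+\oplus V_-$, where $\tau_{x_0}=\pm\hf$ on $V_\pm$. These subspaces are isotropic and are paired nondegenerately. By (\ref{s2}), $V_+V_+=V_-V_-=0$. Hence $VVV=0$. From (\ref{cl2}) we get
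\begin{equation}\label{gl}
[uv,u']=2(u',v)u-(u,v)u'\qquad(u,u'\in V_+,\ v\in V_-),
\end{equation}
and the same formula with $V_+$ and $V_-$ exchanged. For $y\in VV$, (H2) reduces to
\begin{equation}\label{yy}
u[v,y]+v[u,y]=2(u,v)y\qquad(u,v\in V_K).
\end{equation}

Suppose that $V_+$ contains independent vectors $u_1,u_2,u_3$. Take dual vectors $v_1,v_2,v_3\in V_-$ and put $y=u_1v_2$. By (\ref{gl}), $[y,u_3]=[y,v_3]=0$, so $y=0$ by (\ref{yy}). But $[y,u_2]=2u_1$. Therefore $V$ has rank $2$ or $4$. By Lemma \ref{proj}, $V$ is projective and the form identifies $V$ with $V^*$.

\smallskip
{\it Rank $2$.} Let $\kappa=\pm1$ on $V_\pm$. Skew operators on $V_K$ are multiples of $\kappa$. So for $\theta=\theta_b$ we have $\tau_x=\hf\ell(b,x)\kappa$, where $\ell$ is $k$-bilinear. By (\ref{s4}), $\ell(b,x)^2=x(b)^2$. Since $k$ is infinite, one of the two factors $\ell(b,x)\mp x(b)$ vanishes identically. Our normalization gives
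$$\tau_x=\hf\,x(b)\,\kappa .$$
Thus $\kappa$ preserves $V$. So $V=M\oplus M^*$, where $M=V\cap V_+$ is projective of rank $1$. Both summands are $A$-stable, because $A$ preserves the form. Let $T$ be the image of the anchor.

If $f(B)=0$, then $[u,[v,[w,f]]]$ is $B$-trilinear by (H7) and (H4), and alternating by the Jacobi identity. It vanishes because $V$ has rank $2$, so $f=0$ by (S3). Hence $F=VA$ embeds in $\Der(B,V)$. There $xv$ is the map $b\mapsto2x(b)v_+$, where $v_+$ is the component of $v$ in $M$.

Consider the map $x\mapsto\ad x|_M$. If $x$ kills $M$, then it kills $B$ and $M^*$. Then $xV=0$ by the description of $F$, and $x=0$ by (\ref{free}). By (\ref{gl}), $uv$ acts on $M$ as the scalar $(u,v)$ for $u\in M$ and $v\in M^*$. So $A$ is identified with the Lie algebra of all operators on $M$ over elements of $T$. By (H5), $bx$ corresponds to $b\ad x+\hf x(b)$. Thus the datum $(B,T,M)$ determines the product, the form and the action of $A$.

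\smallskip
{\it Rank $4$.} Put $\s=VV$. It is a $B$-submodule and a Lie ideal of $A$, with $\s(B)=0$ and $\s V=0$. By (H5) and (H6) its action on $V$ and $F$ is $B$-bilinear. By (\ref{gl}) and (\ref{yy}), $\s_K\cong sl(V_+)$, and $V_K$ is the sum of two standard $\s_K$-modules. The quotient $H=A/\s$ is a Lie--Rinehart algebra.

By (H1), multiplication defines a map $H\to\Hom_\s(V,F)$. It is injective: if $xV=0$, then $(u,u)x=u[u,x]\in\s$ for all $u$, so $x\in\s$. It is also surjective over $K$. Indeed, fix an anisotropic $u\in V$. By (\ref{cl1}), $u$ generates $V_K$ over $\s_K$, so a homomorphism is determined by its value at $u$. By (H2), every element of $F_K$ has the form $xu$.

Since $F=VA$, the $\s_K$-module $F_K$ is a direct sum of standard modules. It is nonzero because $\theta_0(x_0v)=v$ on $V_+$. If it had two or more summands, some $x\in A_K$ would be injective on $V_K$. Adding a generic multiple of $x_0$, we could also arrange $\theta_0(x)\ne0$. Then (\ref{s4}) would make $\tau_x$ a nonzero scalar, although it is skew. So $F$ and $H$ have rank $2$.

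The map $\theta_0:F\to V$ is nonzero and $\s$-equivariant, hence injective. By Lemma \ref{proj}, $M=F$ and $H$ are projective, and
$$V=\Hom(H,M),\qquad\s=sl(M).$$
The quadratic form $(v,v)$ is $sl(M)$-invariant, so it is a multiple of the determinant. Its values generate the unit ideal. Hence $(v,v)=\epsilon(\wedge^2v)$ for an $A$-invariant isomorphism $\epsilon:\wedge^2M\to\wedge^2H$.

The map $x\mapsto(x+\s,\ \ad x|_M)$ identifies $A$ with the Lie algebra of pairs that preserve $\epsilon$, since it is bijective on $\s$ and on $H$. This determines the action of $A$. By (H6), $\ad(bx)-b\ad x$ commutes with $\s$ on $M$. So it is a scalar, and $\epsilon$ fixes its value. This determines $bx$. Finally $uv\in\s$ is determined by $[uv,u]$ for anisotropic $u$, by (\ref{free}), and $[uv,u]$ is given by (\ref{cl1}). Thus $(B,H,M,\epsilon)$ determines $R$.
\end{proof}

\begin{proposition}\label{caseB}
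If $\omega\ne0$, then $V$ has rank $2$, $3$ or $4$. Accordingly $R$ is isomorphic to $\E_1(H,M,\epsilon,\nabla)$, to $\E_3(H,M,\epsilon)$, or to $\E_2(H,M,\epsilon,z)$ with $z\ne0$.
\end{proposition}
\begin{proof}
Choose $\theta$ and $u_1,u_2\in V_K$ with $\omega(u_1,u_2)=1$. Let $U$ be their span, let $V_0$ be its $\omega$-orthogonal complement, and put $x_0=u_1u_2$. By (\ref{s1}), $\theta(x_0w)=w$ for $w\in V_0$, so $\tau_{x_0}=\hf$ on $V_0$. For $w,w'\in V_0$, (\ref{s2}) gives $ww'=-\omega(w,w')x_0$. Applying $\theta$ gives $\omega(w,w')=0$. Hence
$$V_0=\ker\omega,\qquad V_0V_0=0 .$$

By (\ref{s2}) and Lemma \ref{proj}(a), $A=VV$. So $F=VVV$, and $P$ is generated over $B$ by $V$. For $y=u_1w_1+u_2w_2$ with $w_i\in V_0$, we have
\begin{equation}\label{yu}
\theta(yu_1)=w_2,\qquad\theta(yu_2)=-w_1,\qquad yV_0=0 .
\end{equation}
Together with $\theta(x_0)=1$ and $\theta(x_0w)=w$, this shows that
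\begin{equation}\label{PK}
P_K=\wedge V_K/(\wedge^2V_0),
\end{equation}
the quotient of the exterior algebra by the ideal generated by $\wedge^2V_0$.

\smallskip
{\it Suppose $\dim V_0\le1$.} Let $V'\subset V$ be the common kernel of all the forms $\omega$, as $b$ varies. It is a $(B,A)$-submodule. These forms separate the points of $V/V'$. The functionals $(u,\cdot)$ are $B$-linear on $V'$ by (H4), and they separate its points by (S2). By Lemma \ref{proj}(b), $V'$ and $V/V'$ are projective, and so is $V$. Then $P=\wedge V$ by (\ref{PK}). By (\ref{cl1}) the action of $A$ on $V$ determines the form. It remains to describe this action.

If $V$ has rank $2$, put $H=A$ and $M=V$, and let $\epsilon$ be the product. Here $F=0$, so $\tau_x$ is a scalar. For any connection $\nabla'$, the traceless part of $\ad x-\nabla'_x$ is therefore $B$-linear in $x$. Adding it to $\nabla'$ gives a connection $\nabla$ such that every $\ad x-\nabla_x$ is a scalar. This $\nabla$ is unique up to scalar forms. By (H1) the scalar is fixed by $\epsilon$. So $R\cong\E_1$.

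If $V$ has rank $3$, put $H=A=\wedge^2V$ and $M=F=\wedge^3V$. The product identifies $V$ with $\Hom(H,M)$. Then $uv=\epsilon(u\wedge v)$ for a canonical isomorphism $\epsilon:M^{\otimes2}\to\wedge^3H$. By (H1), $\epsilon$ is $A$-invariant. This determines the action of $A$ on $M$, and hence on $V$. By (\ref{tab}) and Proposition \ref{uniq}, $R\cong\E_3$.

\smallskip
{\it Suppose $\dim V_0\ge2$.} By (\ref{PK}), the annihilator in $V_K$ of a vector $v\notin V_0$ is $Kv$. For any other $b$ with a nonzero form $\omega$, the kernel of that form has codimension $2$ and square zero. So it is contained in $V_0$, and thus equals $V_0$. Hence all the forms $\omega$ are proportional. By $A=VV$ and (\ref{s1}), all the $\theta_b$ are the corresponding multiples of $\theta$.

By (H4), $(u,w)$ is $B$-bilinear for $w\in V\cap V_0$. Apply (\ref{s3}) to two vectors of $V\cap V_0$ and to a nonzero multiple of $x_0$ lying in $A$. This gives $(V_0,V_0)=0$. By (S2), $V_0$ embeds in $(V_K/V_0)^*$. So $V_0$ is equal to this dual space, and $V$ has rank $4$.

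By (\ref{yu}), the assignment $y\mapsto(u,\theta(yv))$ is a bijection from $UV_0=\ker\theta|_{A_K}$ onto the bilinear forms on $V_K/V_0$. So there is a unique $z\in UV_0$ with
\begin{equation}\label{zdef}
4(u,\theta(zv))=-\omega(u,v),
\end{equation}
and $z\ne0$. We claim that $z$ lies in $A$ and is central.

Consider the pairs $(c,y)\in B\times A$ such that $y(B)=0$ and
$$2\big(u,(yv)(b)\big)=-c\,(uv)(b)\qquad\text{for all }u,v,b .$$
They form an $A$-stable subspace. They are exactly the pairs $(c,cz)$ with $cz\in A$. So the admissible $c$ form a nonzero $A$-stable ideal, which contains $1$. Thus $z\in A$, and $[x,z]=x(1)z=0$ for all $x\in A$.

Now $D=\ad z$ is a $B$-linear derivation that kills $A$. Hence $v(Dv)w=vD(vw)=0$ for all $v,w$. By (\ref{PK}) no nonzero element of $A_K$ is killed by $V$, so $v\,Dv=0$. Every $v\notin V_0$ is thus an eigenvector of $D$. So $D$ is a scalar on $V$, and the scalar is $0$ because $Dx_0=0$. This proves the claim.

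By Proposition \ref{twist} and (\ref{zdef}), the conformal vector $L+\partial z$ has $\omega=0$. Proposition \ref{caseA} applies to it. In $\W(T,M)$ the algebra $A$ acts faithfully on $V$, so it has no nonzero central element. Hence $R$ with $L+\partial z$ is some $\E_2(H,M,\epsilon)$, and $R$ with $L$ is $\E_2(H,M,\epsilon,-z)$.
\end{proof}

We can now state the complete list.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $0$. Up to isomorphism, the simple weakly physical conformal superalgebras over $k$ are:
\begin{itemize}
\item[\rm(1)] the forms of $\mathit{Vir}$, $K_1$, $K_2$, $K_3$, $S_2$, $W_2$, $N_4$, $N_4^\alpha$ $(\alpha^2\ne1)$ and $CK_6$ over field extensions of $k$;
\item[\rm(2)] $\W(T)$;
\item[\rm(3)] $\W(T,M)$;
\item[\rm(4)] $\E_1(H,M,\epsilon,\nabla)$;
\item[\rm(5)] $\E_2(H,M,\epsilon,z)$;
\item[\rm(6)] $\E_3(H,M,\epsilon)$, where the anchor has rank at least $2$ or has nonabelian kernel.
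\end{itemize}
The six classes are disjoint. Two algebras in one of the classes {\rm(2)--(6)} are isomorphic if and only if their data, including the ring $B$, are isomorphic.
\end{theorem}
\begin{proof}
The list is exhaustive by Propositions \ref{V0}--\ref{caseB}. The algebras (2)--(6) are simple by Propositions \ref{Wsimple} and \ref{Esimple}. The algebras (1) satisfy (S1)--(S3), or are $\mathit{Vir}$ over a field, so they are simple too.

The classes are distinguished by the vanishing of the anchor, the vanishing of $\omega$, and the rank of $V$. Only the algebras (5) with $z\ne0$ need a comment. By Proposition \ref{twist} they have $\omega(u,v)=4(u,\theta(zv))$, which is nonzero by (\ref{tab}). The kernel of their anchor contains $sl(M)$, whereas in (4) and (6) this kernel has rank at most $2$ and is solvable. So they fall under the rank $4$ case of Proposition \ref{caseB}.

The same formula for $\omega$ shows that $L-\partial z$ is the only conformal vector with $\omega=0$ among the $L+\partial z'$ with $z'$ central. Hence $z$ is canonically attached to the algebra, as are the other data.
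\end{proof}

\begin{corollary}
In a simple weakly physical conformal superalgebra, $V$ is a projective $B$-module of rank $0$, $1$, $2$, $3$, $4$ or $6$. If $k=\C$ and $B$ is finite-dimensional, in particular if $B=\C L$, then the algebra has finite rank and is one of {\rm(\ref{list})}.
\end{corollary}
\begin{proof}
The ranks are read from the list. Projectivity was shown above except in class (5) with $z\ne0$, where the argument with $V'$ in Proposition \ref{caseB} applies unchanged. A finite-dimensional domain over $\C$ equals $\C$, and so has no nonzero derivations.
\end{proof}

\begin{corollary}
If a simple weakly physical conformal superalgebra has a central extension with nonzero Virasoro central charge, then it belongs to class {\rm(1)}.
\end{corollary}
\begin{proof}
Let $\psi_\lambda$ be the cocycle. The Jacobi identity for $x,b,L$, with the variable of $x$ set to $0$, gives $\psi_\lambda(x(b),L)=2\lambda\,\psi_0(x,b)$. If the anchor is nonzero, then $L$ is a sum of elements $b'x(b)=(b'x)(b)$. So $\psi_\lambda(L,L)$ has no term in $\lambda^3$.
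\end{proof}

\end{document}
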